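# Strong density of smooth maps in anisotropic Sobolev spaces with a manifold constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal N$ be a compact connected manifold, and let $W^{1,\mathbf p}(Q^m;\mathcal N)$ be the space of maps from the cube to $\mathcal N$ whose $i$-th partial derivative lies in $L^{p_i}$. We show that density of smooth maps forces $\pi_{|J|-1}(\mathcal N)=\{0\}$ for every minimal set of indices $J$ with $\sum_{j\in J}1/p_j>1$. This condition is also sufficient for every target when the exponents are balanced, and for all exponents when the lower homotopy groups of $\mathcal N$ are finite. This extends Bethuel's theorem. It settles the problem in dimension two, and in dimension three off one hypersurface of exponents. We also treat higher order and parabolic spaces.

## 1. Introduction

Let $Q^m=(0,1)^m$ and $\mathbf p=(p_1,\dots,p_m)\in[1,+\infty)^m$. The anisotropic Sobolev space $W^{1,\mathbf p}(Q^m)$ consists of the integrable functions such that $\partial_iu\in L^{p_i}$ for every $i$. It is the energy space of $\int\sum_i|\partial_iu|^{p_i}$, a model functional with nonstandard growth [Gi, Ma]. Convolution shows that smooth functions are dense in it [BIN].

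We ask what becomes of this fact under a manifold constraint. Throughout, $\mathcal N\subset\mathbb R^\nu$ is a smooth compact connected manifold without boundary, and $W^{1,\mathbf p}(Q^m;\mathcal N)$ is the set of maps in $W^{1,\mathbf p}(Q^m;\mathbb R^\nu)$ with values in $\mathcal N$ almost everywhere. We say that *density holds* if $C^\infty(\overline Q{}^m;\mathcal N)$ is strongly dense in this set.

The answer is classical when all exponents equal some $p<m$. Schoen and Uhlenbeck [SU] and Bethuel and Zheng [BZ] found a topological obstruction, and Bethuel [Be] proved that density holds if and only if $\pi_{[p]}(\mathcal N)=\{0\}$. Hang and Lin [HL] treated general domains, and Bousquet, Ponce, and Van Schaftingen [BPVS] higher orders. For nonstandard growth, sufficient conditions are known in Orlicz spaces [HIMO, CC] and in Musielak–Orlicz spaces [ADP].

None of these energies singles out a direction, and to our knowledge no criterion was known for unequal exponents. The isotropic proofs compose $u$ with deformations of the domain. Such a composition mixes the partial derivatives, and in general leaves $W^{1,\mathbf p}$.

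For $I\subset\{1,\dots,m\}$, put
$$\langle I\rangle=\sum_{i\in I}\frac1{p_i},\qquad \Sigma=\sum_{i=1}^m\frac1{p_i}.$$
We call $I$ *regular* if $\langle I\rangle\le1$, and *singular* otherwise. Bethuel's condition is replaced by
$$\pi_{|J|-1}(\mathcal N)=\{0\}\quad\text{for every singular set $J$ that is minimal for inclusion.}\tag{T}$$

**Theorem 1.1.** *If density holds, then* (T) *holds.*

Our main result is the converse, with no assumption on the target, for an open set of exponents that contains all noninteger isotropic ones.

**Theorem 1.2.** *Assume that $\mathbf p$ is* balanced: *there is $1\le k<m$ such that $\langle I\rangle<1$ whenever $|I|=k$, and $\langle I\rangle>1$ whenever $|I|=k+1$. Then density holds if and only if $\pi_k(\mathcal N)=\{0\}$.*

For arbitrary exponents, we obtain the converse under a finiteness assumption.

**Theorem 1.3.** *Let $k$ be the largest cardinality of a regular set. If $\pi_1(\mathcal N),\dots,\pi_{k-1}(\mathcal N)$ are finite, then density holds if and only if* (T) *holds.*

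Several groups may enter at once. For $\mathbf p=(\frac32,\frac32,5,5)$, density holds if and only if $\pi_1(\mathcal N)=\pi_2(\mathcal N)=\{0\}$. When $\Sigma\le1$, density always holds; see Section 2. In low dimensions, the three theorems give the following.

**Corollary 1.4.** *Let $m\in\{2,3\}$, $p_1\le\dots\le p_m$, and $\Sigma>1$.*

1. *If $\frac1{p_1}+\frac1{p_2}>1$, density holds if and only if $\pi_1(\mathcal N)=\{0\}$.*
2. *If $\frac1{p_1}+\frac1{p_2}<1$, density holds if and only if $\pi_2(\mathcal N)=\{0\}$.*
3. *If $\frac1{p_1}+\frac1{p_2}=1$, the condition $\pi_2(\mathcal N)=\{0\}$ is necessary, and it is sufficient when $\pi_1(\mathcal N)$ is finite.*

Given integers $s_i\ge1$ and exponents $1\le q_i<+\infty$, let $W^{\mathbf s,\mathbf q}$ be the space defined by $\partial_i^lu\in L^{q_i}$ for $1\le l\le s_i$.

**Theorem 1.5.** *Theorems 1.1–1.3 hold for $W^{\mathbf s,\mathbf q}(Q^m;\mathcal N)$, with $p_i=s_iq_i$.*

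An example is the parabolic space $W^{2,1}_q$, with $q>1$, in more than $[2q]$ space variables. If $\pi_1(\mathcal N),\dots,\pi_{[2q]-2}(\mathcal N)$ are finite, smooth maps are dense in it if and only if $\pi_{[2q]-1}(\mathcal N)=\pi_{[2q]}(\mathcal N)=\{0\}$.

One case is not settled here. We do not prove that (T) is sufficient when $\mathbf p$ is unbalanced and one of the groups in Theorem 1.3 is infinite.

Section 2 contains a sketch of the proof and two general lemmas. We prove Theorem 1.1 in Section 3. Section 4 develops our main tool, a Lipschitz filling theorem. Theorems 1.2, 1.3, and 1.5 are proved in Sections 5, 6, and 7.

## 2. Definitions and sketch of the proof

Unless stated otherwise, constants $C$ depend only on $\mathbf p$, $\mathcal N$, and the mollifier below. We write $a\approx b$ if $C^{-1}b\le a\le Cb$. A *box* is a product of bounded intervals, and $\operatorname{avg}_R$ is the average over $R$.

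We fix $\iota>0$ and a smooth compactly supported map $\Pi:\mathbb R^\nu\to\mathbb R^\nu$ that equals the nearest point projection on the closed $\iota$-neighborhood of $\mathcal N$. We shall use the following standard consequence. If a continuous map from a finite polyhedron to $\mathcal N$ is Lipschitz on a subpolyhedron, then it is homotopic, relative to the subpolyhedron, to a Lipschitz map.

Let $u\in W^{1,\mathbf p}(Q^m;\mathcal N)$. We extend it by reflections to a map that is $2$-periodic in each variable, and we set $e=\sum_i|\partial_iu|^{p_i}$. For $t\ge1$, let
$$R_t=\prod_i\bigl(-t^{-1/p_i},t^{-1/p_i}\bigr).$$
The *normalized coordinates of level $t$* are $y_i=t^{1/p_i}x_i$. Let $\varphi_t$ be a fixed nonnegative mollifier rescaled to $R_t$, and let $u_t=\varphi_t*u$. Then $|\partial_iu_t|\le Ct^{1/p_i}$, and both $u_t$ and $\Pi\circ u_t$ converge to $u$ in $W^{1,\mathbf p}$ as $t\to\infty$.

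For $x'\in x+\overline R_t$, the Poincaré inequality gives
$$\operatorname{dist}(u_t(x),\mathcal N)+|u_t(x')-u_t(x)|\le C\sum_it^{-1/p_i}\operatorname*{avg}_{x+2R_t}|\partial_iu|.\tag{2.1}$$
We fix $\varepsilon_0>0$ such that the right-hand side is at most $\iota$ whenever $\operatorname{avg}_{x+2R_t}e\le\varepsilon_0t$. We define
$$D_t=\Bigl\{x:\operatorname*{avg}_{x+2R_{t'}}e>\varepsilon_0t'\text{ for some }t'\ge t\Bigr\},\qquad \omega(t)=\int_{Q^m\cap\{e>\varepsilon_0t/2\}}e.$$
Note that $\omega(t)\to0$ as $t\to\infty$. If $\Sigma\le1$, then $D_t$ is empty for large $t$, and the maps $\Pi\circ u_t$ prove density. From now on, $\Sigma>1$.

We now describe the strategy. The map $u_t$ is close to $\mathcal N$ outside a bad set of measure $o(1/t)$. On that set, we can afford any modification whose average energy density is of order $t$. We first construct a map on a skeleton, with a *Lipschitz* bound in normalized coordinates. Such a map, unlike $u$, can be composed with deformations that mix the variables. We then spread it by a singular retraction onto the skeleton. Finally, (T) provides a topological extension across the singularities, which we shrink until its energy is negligible. The last two steps are anisotropic versions of the thickening and shrinking of [Be, BPVS].

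The difficulty is the Lipschitz bound. With finite homotopy groups, it follows by compactness. For a general target, we obtain it from fillings in the domain, for a metric adapted to $u$.

We close this section with two lemmas. The *random grid of level $t$* is the tiling by translates of $\prod_i[0,t^{-1/p_i}]$, shifted by a uniformly distributed vector. A face is *regular* if the set of its directions is regular.

**Lemma 2.1.** *Let $1\le t\le T$. The expected number of regular faces of the random grid of level $t$ that meet $D_T\cap[-1,2]^m$ is at most $Ct^{\Sigma-1}\omega(T)$.*

*Proof.* Each $x\in D_T$ has some $t_x\ge T$ such that the integral of $e$ over $(x+2R_{t_x})\cap\{e>\varepsilon_0T/2\}$ is at least $C^{-1}t_x^{1-\Sigma}$. By Vitali's argument, $D_T\cap[-1,2]^m$ is covered by boxes $x_j+CR_{t_j}$, with $t_j\ge T$ and $\sum_jt_j^{1-\Sigma}\le C\omega(T)$.

Each of these boxes meets at most $C$ faces. It meets a face with regular direction set $I$ with probability at most
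$$C(t/t_j)^{\Sigma-\langle I\rangle}\le C(t/t_j)^{\Sigma-1}.$$
Summing over $I$ and $j$ concludes the proof. ∎

**Lemma 2.2.** *Assume that for every large $t$ there are a compact set $Z\subset\overline Q{}^m$, a Lipschitz function $\rho:\overline Q{}^m\to[0,1]$, and Lipschitz maps $g_\tau:\overline Q{}^m\to\mathcal N$, $0<\tau<1$, with the following properties. Here $Z^+=\overline Q{}^m\cap(Z+\frac12R_t)$, the constant $C$ is independent of $t$ and $\tau$, and $C_t$ is independent of $\tau$.*

- *(a) $|\partial_i\rho|\le Ct^{1/p_i}\rho^{1-1/p_i}$, and $|\{\rho\le\tau\}|=o(\tau)$ as $\tau\to0$.*
- *(b) $t\int_{Z^+}\rho^{-1}\to0$ as $t\to\infty$.*
- *(c) $|\partial_ig_\tau|\le C(t/\rho)^{1/p_i}$ on $\{\rho>\tau\}$, and $|\partial_ig_\tau|\le C_t\tau^{-1/p_i}$ on $Q^m$.*
- *(d) $|g_\tau-u_t|\le\iota$ on $\{\rho>\tau\}\setminus Z$.*

*Then $u$ is a strong limit of maps in $C^\infty(\overline Q{}^m;\mathcal N)$.*

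*Proof.* Let $\theta_1$ be a cutoff that equals $1$ on $Z$, vanishes outside $Z+\frac14R_t$, and satisfies $|\partial_i\theta_1|\le Ct^{1/p_i}$. Let $\theta_2=\min\{1,(2-\rho/\tau)_+\}$ and $\theta=\max\{\theta_1,\theta_2\}$. By (d), the Lipschitz map
$$v=\Pi\bigl(\theta g_\tau+(1-\theta)u_t\bigr)$$
takes its values in $\mathcal N$. By (a) and (c),
$$|\partial_iv|\le C(t/\rho)^{1/p_i}\ \text{ on }\{\rho>2\tau\},\qquad|\partial_iv|\le C_t\tau^{-1/p_i}\ \text{ on }Q^m.\tag{2.2}$$
Outside $Z^+\cup\{\rho\le2\tau\}$, we have $v=\Pi\circ u_t$. On this set, the energy of $v$ is at most
$$Ct\int_{Z^+}\rho^{-1}+C_t\tau^{-1}|\{\rho\le2\tau\}|.$$
Choosing $\tau=\tau(t)$ small enough, both this quantity and the measure of the set tend to $0$. Hence $v\to u$ as $t\to\infty$. Finally, Lipschitz maps into $\mathcal N$ are approximated by convolution and projection. ∎

## 3. Obstructions

*Proof of Theorem 1.1.* Let $J$ be minimal singular, so that $|J|\ge2$. Suppose that a smooth map $f:\mathbb S^{|J|-1}\to\mathcal N$ is not null-homotopic. We place the origin at the center of $Q^m$. For $x_J\neq0$, define $\mathsf n(x)>0$ by $\sum_{j\in J}x_j^2\,\mathsf n^{-2/p_j}=1$, and set
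$$u(x)=f\bigl((x_j\,\mathsf n^{-1/p_j})_{j\in J}\bigr).$$
By homogeneity,
$$|\partial_j^lu|\le C_l\,\mathsf n^{-l/p_j}.\tag{3.1}$$
Since $|\{\mathsf n<r\}|\le Cr^{\langle J\rangle}$, the function $1/\mathsf n$ is integrable. Moreover, $u$ is smooth on almost every line parallel to an axis. Therefore $u\in W^{1,\mathbf p}(Q^m;\mathcal N)$.

Suppose that smooth maps $u^n$ converge to $u$. Fix $t$ such that the cells of level $t$ have sides at most $1/4$. With probability $2^{-m}$, the origin lies in the middle half of a cell. In that event, let $F$ be a face of this cell with direction set $J$. Then $u|_{\partial F}$ is not null-homotopic, and $\partial F$ is a union of regular faces. Moreover, $\partial F$ lies in a compact set $Y\subset Q^m\setminus\{x_J=0\}$ that does not depend on the grid.

The energy densities of the maps $u^n$ converge in $L^1$, so the corresponding functions $\omega$ tend to $0$ uniformly in $n$. By Lemma 2.1, if $T$ is large, then for every $n$ there is such a face $F$ whose boundary avoids the set $D_T$ associated with $u^n$. We also require that $|u_T-u|\le\iota/2$ on $Y$, and then choose $n$ with $|u^n_T-u_T|\le\iota/2$.

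On $\partial F$, the maps $\Pi\circ u^n_{t'}$, $T\le t'\le\infty$, form a homotopy from $\Pi\circ u_T^n$ to $u^n$. The first of these is homotopic to $u$, because $|u_T^n-u|\le\iota$. The second extends to $F$. This is a contradiction. ∎

## 4. Filling

Let $a_1,\dots,a_d>0$ satisfy $\sigma=\sum_ia_i<1$. Let $w$ be a continuous function on $\mathbb R^d$, with $0<\inf w\le\sup w<\infty$, such that
$$\operatorname*{avg}_Rw\le A\inf_Rw\quad\text{for every box }R.\tag{4.1}$$
Let $X$ be $\mathbb R^d$ with the length distance $\mathsf d$ of the metric $\sum_iw^{2a_i}dy_i^2$. This is an anisotropic variant of the weighted distances of David and Semmes [DS]. In this section, constants depend only on $n$, $(a_i)$, and $A$. In particular, they do not depend on $\inf w$ or $\sup w$.

**Proposition 4.1.** *For every $n\ge1$ there is a constant $K$ such that every Lipschitz map $f:\mathbb S^{n-1}\to X$ has an extension to $\overline{\mathbb B}{}^n$ with Lipschitz constant at most $K\operatorname{Lip}f$.*

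We first fill the sphere except in some holes, at the price of a large but controlled constant. We then enlarge the holes, so that filling them costs only a fraction of the optimal constant. Iterated fillings with holes are a familiar device; see for instance [LWY].

An *$\epsilon$-system of holes* is a countable family of cubes $P_j\subset\mathbb B^n$, with disjoint interiors and half-sides $\ell_j$, together with $N_j\ge1$ open balls of radius $\epsilon\ell_j$ in each $P_j$, called holes. We require that the doubled balls be disjoint and contained in $P_j$, and that
$$\sum_jN_j\ell_j^n\le1.$$

**Lemma 4.2.** *Let $n\ge2$, and assume Proposition 4.1 in dimensions less than $n$. There is $C_0$ such that, for every small $c>0$, there are $\epsilon>0$ and $L\ge1$ with the following property. Every $1$-Lipschitz map $f:\mathbb S^{n-1}\to X$ has an $L$-Lipschitz extension $F$ to the complement in $\overline{\mathbb B}{}^n$ of the holes of an $\epsilon$-system, and $F$ is $C_0c/\epsilon$-Lipschitz on the boundary of each hole.*

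**Lemma 4.3.** *For every $\epsilon$-system of holes in dimension $n\ge2$, there is a map $\Theta:\overline{\mathbb B}{}^n_3\to\mathbb R^n$, equal to the identity on $\partial\mathbb B^n_3$, whose Lipschitz constant is at most some $L'=L'(n,\epsilon)$. The preimage of each hole in $P_j$ is a ball of radius $\ell_j/4$, on which $\Theta$ is a similarity.*

We first deduce the proposition from these lemmas.

*Proof of Proposition 4.1.* The case $n=1$ holds because $X$ is a length space. Let $n\ge2$, argue by induction, and let $K_n$ be the infimum of the admissible constants for $X$. It is finite, since $X$ is bi-Lipschitz equivalent to $\mathbb R^d$. A dilation of $\mathbb R^d$ rescales $\mathsf d$ without changing $A$ or $K_n$, so we may assume that $\operatorname{Lip}f=1$.

Take $F$ from Lemma 4.2, and extend it by $f(x/|x|)$ for $|x|\ge1$. The map $F\circ\Theta$ is $LL'$-Lipschitz outside the preimages of the holes. It is $4C_0c$-Lipschitz on the boundary of each of these balls, so we may fill each of them with constant $5C_0cK_n$. Rescaling $\mathbb B_3^n$ to $\mathbb B^n$, we find
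$$K_n\le3\max\{LL',\,5C_0cK_n\}.$$
Choosing $c<1/(15C_0)$ gives $K_n\le3LL'$. ∎

To prove Lemma 4.2, we need to describe the balls of $X$. Let
$$B(y,r,\lambda)=y+\prod_i(-r\lambda^{-a_i},r\lambda^{-a_i}).$$
By continuity, for all $y$ and $r>0$ we can fix $\lambda=\lambda(y,r)$ such that the average of $w$ on $B(y,r,\lambda)$ equals $\lambda$. We call this box $B(y,r)$.

**Lemma 4.4.**

1. *$\mathsf d(y,z)\le C\max_iw(y)^{a_i}|y_i-z_i|$.*
2. *$\lambda(y,r)\le Aw(y)$, and $B(y,Mr,\lambda(y,r))$ has diameter at most $CMr$ for $M\ge1$.*
3. *If $\mathsf d(y,z)\le Mr$ and $r/M\le r'\le Mr$, then $z\in B(y,C_Mr,\lambda(y,r))$ and $C_M^{-1}\le\lambda(z,r')/\lambda(y,r)\le C_M$.*
4. *$X$ is doubling, with constant $C$.*

*Proof.* (1) Suppose that $\operatorname{avg}_{B(z,r,\mu)}w\le A\mu$. On $B_j=B(z,r,2^j\mu)$, the average of $w$ is at most $A2^{j\sigma}\mu$. Choose independent uniform points $z_j\in B_j$. Each convex combination of $z_j$ and $z_{j+1}$ has a density at most $C/|B_j|$, supported in $B_j$. Integrating along the segment and using Jensen's inequality, we get
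$$\mathbb E\,\mathsf d(z_j,z_{j+1})\le Cr\sum_i2^{-j(1-\sigma)a_i}.$$
Summing over $j$ shows that the average of $\mathsf d(\cdot,z)$ on $B(z,r,\mu)$ is at most $Cr$.

Now take $\mu=w(y)$ and $r=2\max_i\mu^{a_i}|y_i-z_i|$. Both $B(y,r,\mu)$ and $B(z,r,\mu)$ contain $y$, so the estimate applies to both by (4.1). They overlap in a fixed proportion of their volume, and (1) follows.

(2) The first assertion is (4.1). The second follows from (1), since $w\le\lambda(y,r)$ at some point of $B(y,r)$.

(3) Write $\lambda=\lambda(y,r)$ and $\lambda'=\lambda(z,r')$. Join $y$ to $z$ by a path of length at most $2Mr$, and let $\mu$ be the minimum of $w$ on it. The path lies in $B(y,3Mr,\mu)$. If $\mu\le\lambda$, this box contains $B(y,r)$, and comparing averages gives $\lambda\le C_M(\lambda/\mu)^\sigma\mu$. Since $\sigma<1$, we have $\mu\ge\lambda/C_M$ in all cases. This proves the first assertion.

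If $\lambda'\ge\lambda$, then $B(z,r')\subset B(y,C_Mr,\lambda)$, and the same comparison gives $\lambda'\le C_M(\lambda'/\lambda)^\sigma\lambda$. Hence $\lambda'\le C_M\lambda$. The reverse inequality follows by symmetry.

(4) By (2) and (3), a ball of radius $r$ lies in a box $B(y,Cr,\lambda)$, and for each of its points $z$ the ball of center $z$ and radius $r/4$ contains $B(z,r/C,\lambda)$. We conclude by comparing volumes. ∎

*Proof of Lemma 4.2.* We use two further parameters: $\Lambda\ge1$, chosen in terms of $c$, and $\eta>0$, chosen in terms of $c$ and $\Lambda$. Constants $C$ are independent of all three.

*Step 1: A generic extension.* For $x\in\mathbb B^n$, let $\delta(x)=1-|x|$, and let $\bar x$ be a nearest point of the sphere. Take a Whitney partition of unity $(\psi_v)$ on $\mathbb B^n$, with bounded overlap, $|\nabla\psi_v|\le C/\delta$, and $\psi_v$ supported within distance $\delta(x_v)/4$ of a point $x_v$. Choose independent uniform points $\xi_v\in B(f(\bar x_v),\delta(x_v))$, and set
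$$F_0=\sum_v\psi_v\xi_v,\qquad\mu=\sum_v\psi_v\,\lambda(f(\bar x_v),\delta(x_v)),\qquad h=\frac{w\circ F_0}{\mu}.$$
On the sphere, we let $F_0=f$.

By Lemma 4.4, we have $\mu(x)\approx\lambda(f(\bar x),\delta(x))$, and all the points $\xi_v$ with $\psi_v(x)>0$ lie in $B(f(\bar x),C\delta(x),\mu(x))$. Therefore
$$|\nabla F_{0,i}|\le C\mu^{-a_i},\qquad\mathsf d(F_0(x),f(\bar x))\le C\delta(x).\tag{4.2}$$
At each $x$, some $\psi_v(x)$ is at least $1/C$. Conditioning on the other points gives $\mathbb Eh(x)\le C$. We fix a realization with $\int h\le C$.

Let $U=\{x\in\mathbb B^n:h(x)>\Lambda\}$ and $G=\overline{\mathbb B}{}^n\setminus U$. Then
$$\int_Uh^\sigma\le C\Lambda^{\sigma-1},\qquad\mathsf d(F_0(x),F_0(x'))\le C\Lambda|x-x'|\quad\text{for }x\in\overline{\mathbb B}{}^n,\ x'\in G.\tag{4.3}$$
For the second estimate, we use Lemma 4.4(1) and the first part of (4.2) if $|x-x'|\le\delta(x')/2$, and the second part of (4.2) otherwise.

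For $x\in U$, let $\ell(x)=\operatorname{dist}(x,G)$, $r(x)=c\ell(x)$, and $\lambda_x=\lambda(F_0(x),r(x))$. We claim that
$$\lambda_x\le Ah(x)\mu(x)\qquad\text{and}\qquad\lambda_x\le C(c,\Lambda)\,\mu(x).\tag{4.4}$$
The first bound is Lemma 4.4(2). For the second, suppose that $\ell(x)\le\delta(x)/2$, and let $x'\in G$ be nearest to $x$. By (4.3) and Lemma 4.4(3), $\lambda_x$ is at most $C(c,\Lambda)$ times
$$\lambda(F_0(x'),r(x))\le Aw(F_0(x'))\le C\Lambda\mu(x).$$
If $\ell(x)>\delta(x)/2$, we compare $\lambda_x$ with $\lambda(f(\bar x),\delta(x))$ instead.

*Step 2: A random partition of the graph.* Random partitions are a standard tool in Lipschitz extension [LN]. Here we need one whose walls are parallel to the axes.

Let $\Gamma(x)=(x,F_0(x))$, and give $\mathbb R^n\times X$ the sum distance. Choose a maximal family $(x_\alpha)$ in $U$ such that $\Gamma(x_\alpha)$ and $\Gamma(x_{\alpha'})$ are at distance at least $\min\{r_\alpha,r_{\alpha'}\}$, where $r_\alpha=r(x_\alpha)$. Attach to $\alpha$ a length $s_{\alpha,i}$ on each of the $n+d$ axes. It is $r_\alpha$ on the axes of $\mathbb R^n$, and $r_\alpha\lambda_{x_\alpha}^{-a_i}$ on the $i$-th axis of $X$. Let $S_\alpha(M)$ be the open box with center $\Gamma(x_\alpha)$ and half-sides $Ms_{\alpha,i}$.

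By Lemma 4.4, for a constant $M$ the boxes $S_\alpha(M)$ cover $\Gamma(U)$, and $S_\alpha(4M)$ has diameter at most $Cr_\alpha$. We call two indices *neighbors* if their boxes $S_\alpha(4M)$ meet. The function $r$ is $c$-Lipschitz, and $c$ is small. Hence Lemma 4.4 shows that:

- neighbors have comparable lengths $s_{\alpha,i}$;
- each index has at most $C$ neighbors;
- if $\Gamma(x)\in S_\alpha(4M)$, then $r(x)\approx r_\alpha$ and $\lambda_x\approx\lambda_{x_\alpha}$.

Enumerate the indices. For each $\alpha$, each axis $i$, and each sign, choose a window of length $s_{\alpha,i}/C$ inside $\Gamma_i(x_\alpha)\pm[2M,3M]s_{\alpha,i}$. Choosing them successively, we ensure that windows of distinct neighbors on the same axis are at distance at least $s_{\alpha,i}/C$. Pick an independent uniform point in each window. These points are the walls of an open box $S_\alpha$, with $S_\alpha(2M)\subset S_\alpha\subset S_\alpha(3M)$. The *label* of $x\in U$ is the first $\alpha$ such that $\Gamma(x)\in S_\alpha$.

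*Step 3: Counting the holes.* Decompose $U$ into dyadic Whitney cubes $P$, of half-side $\ell_P$. Let $1/\eta$ be a power of two, divide each $P$ into $\eta^{-n}$ equal cubes, and triangulate the resulting tiling by coning from the centers of its faces. The simplices in $P$ have size comparable to $\eta\ell_P$. They have finitely many shapes, independently of $\eta$.

Let $\Delta\subset P$ be an $n$-simplex, and let $\alpha$ be such that $\Gamma(\Delta)$ meets $S_\alpha(3M)$. By (4.2), the width of $\Gamma(\Delta)$ along an axis, divided by $s_{\alpha,i}$, is at most
$$C\eta/c\ \text{ on the axes of }\mathbb R^n,\qquad C(\eta/c)(\lambda_{x_\alpha}/\mu)^{a_i}\ \text{ on the axes of }X.$$
By the second bound in (4.4), we can choose $\eta=\eta(c,\Lambda)$ so that $\Gamma(\Delta)\subset S_\alpha(4M)$ and these widths are smaller than the gaps between windows. In particular, all such indices $\alpha$ are neighbors. The first bound in (4.4) then gives $\lambda_{x_\alpha}/\mu\le Ch_\Delta$, where $h_\Delta=\min_\Delta h\ge1$.

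We call $\Delta$ *essential* if its $n+1$ vertices have distinct labels. In that case, for each of the $n$ smallest labels $\alpha$, the box $S_\alpha$ contains the image of one vertex and omits that of another. Hence one of its walls meets $\Gamma(\Delta)$. These $n$ walls belong to *distinct axes*, by our choice of $\eta$. They are independent, and therefore
$$\mathbb P(\Delta\text{ is essential})\le C(\eta/c)^nh_\Delta^\sigma.$$
Let $N_P$ be the number of essential simplices in $P$. By (4.3),
$$\mathbb E\sum_PN_P\ell_P^n\le Cc^{-n}\int_Uh^\sigma\le Cc^{-n}\Lambda^{\sigma-1}.$$
We choose $\Lambda$ so that the right-hand side is at most $1$, and we fix walls such that $\sum_PN_P\ell_P^n\le1$.

*Step 4: Construction of $F$.* Consider the simplicial complex of dimension at most $n-1$ spanned by the sets of at most $n$ labels that occur on a common simplex. Send each vertex $\alpha$ to $F_0(x_\alpha)$. By the induction hypothesis, this map extends skeleton by skeleton, and is $Cr_\alpha$-Lipschitz on each simplex that contains $\alpha$.

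The labeling defines a simplicial map into this complex, on the complement in $U$ of the interiors of the essential simplices. Let $F$ be the composition. In each essential simplex of $P$, remove a ball of radius $\epsilon\ell_P$ around the barycenter, with $\epsilon=\eta/C$, and extend $F$ so that it is constant along rays. On $G$, set $F=F_0$.

On $P$ minus its holes, $F$ is $Cc/\eta$-Lipschitz and $\mathsf d(F,F_0)\le Cc\ell_P$. This gives the required bound on the boundaries of the holes. With (4.3), it also gives $\mathsf d(F(x),F(x'))\le C\Lambda|x-x'|$ whenever $x'\in G$. A segment either meets $G$ or crosses finitely many Whitney cubes. Hence $F$ is Lipschitz with constant $L=C(\Lambda+c/\eta)$. ∎

It remains to enlarge the holes. Expanding a small set by a map with Lipschitz inverse is a problem studied by Alberti, Csörnyei, and Preiss [ACP], in connection with Laczkovich's problem; see also [Ga]. We claim no credit for the use of a convex potential to this end, which we recall from work of De Philippis, Gennaioli, Pigati, and Rindler.

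*Proof of Lemma 4.3.* Let $x_j$ be the center of $P_j$, let $m_j=N_j\ell_j^n|\mathbb B^n|$, and define $R\le1$ by $|\mathbb B^n_R|=\sum_jm_j$. Brenier's theorem [Br] provides a convex function $\psi$ on $\mathbb B_R^n$ whose gradient pushes Lebesgue measure forward to $\sum_jm_j\delta_{x_j}$. Its Legendre transform $\psi^*$ is $R$-Lipschitz, and $|\partial\psi^*(x_j)|\ge m_j$.

The map $\phi=(\mathrm{id}+\partial\psi^*)^{-1}$ is defined on $\mathbb R^n$, monotone, and $1$-Lipschitz [Mi]. It satisfies $|\phi-\mathrm{id}|\le1$. The set $E_j=\phi^{-1}(x_j)=x_j+\partial\psi^*(x_j)$ is convex and has volume at least $m_j$.

We now modify $\phi$ on the preimage of the ball of center $x_j$ and radius $\ell_j$. To describe this, we normalize $x_j=0$ and $\ell_j=1$, and write $N=N_j$.

There are points $y_1,\dots,y_N\in E_j$ at mutual distances at least $1$, all within distance $N$ of $y_1$. Indeed, pick $y_1\in E_j$. Either $E_j$ contains a segment of length $N$ issued from $y_1$, or it lies within distance $N$ of $y_1$, and then a maximal $1$-separated subset has at least $N$ points by the volume bound.

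Let $T$ be the projection onto $\overline{\mathbb B}{}^n_{N+1}$, and let $\kappa=1/(16(N+1))$. Take Lipschitz cutoffs with values in $[0,1]$: $\chi_1$ vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$, while $\chi_2$ equals $1$ on $[0,\frac12]$ and vanishes on $[\frac34,\infty)$. Set
$$\tilde\phi(y)=\chi_1(|\phi(y)|)\,\phi(y)+\kappa\,\chi_2(|\phi(y)|)\,T(y-y_1),\qquad z_i=\kappa(y_i-y_1).$$
This map sends $\{|\phi|<1\}$ into the unit ball, and equals $\phi$ on $\{|\phi|\ge\frac34\}$. If $|y-y_i|\le\frac14$, then $\tilde\phi(y)=z_i+\kappa(y-y_i)$.

We claim that $|\tilde\phi(y)-z_i|\ge\kappa/4$ when $|y-y_i|\ge\frac14$. If $|\phi(y)|\ge\frac12$, this follows from $|\tilde\phi(y)|\ge\frac7{16}$ and $|z_i|\le\frac1{16}$. Otherwise, we use that $\phi$ and $T$ are monotone, that $\phi(y_i)=0$, and that $T$ is the identity within distance $\frac14$ of $y_i-y_1$:
$$\langle\tilde\phi(y)-z_i,y-y_i\rangle\ge\kappa\langle T(y-y_1)-T(y_i-y_1),y-y_i\rangle\ge\tfrac\kappa4|y-y_i|.$$
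Thus the preimage of the ball of center $z_i$ and radius $\kappa/4$ is exactly the ball of center $y_i$ and radius $\frac14$.

The modifications for different $j$ are uniformly Lipschitz and have disjoint supports. Together they define a $C$-Lipschitz map $\tilde\phi$. For $2\le|y|\le3$, we replace it by $(3-|y|)\phi(y)+(|y|-2)y$, which stays outside the open unit ball.

Since $n\ge2$, there is a diffeomorphism of $P_j$, equal to the identity near $\partial P_j$, that maps the $N_j$ balls around the points $z_i$ onto the holes by similarities. It suffices to shrink the balls, move them one at a time, and expand them. After normalization, the configurations of balls range over a compact set that depends only on $n$ and $\epsilon$. A diffeomorphism for one configuration can be corrected, with bounded derivatives, to serve for all nearby ones. Hence the Lipschitz constants can be bounded in terms of $n$ and $\epsilon$. Composing $\tilde\phi$ with these diffeomorphisms, extended by the identity, gives $\Theta$. ∎

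## 5. Density for balanced exponents

We now prove Theorem 1.2. The construction is a Lipschitz truncation in the spirit of Acerbi and Fusco [AF], in which Proposition 4.1 replaces linear interpolation. That proposition only applies in coordinate planes of dimension at most $k$, so we map each cell of our skeleton into one such plane.

*Proof of Theorem 1.2.* Necessity follows from Theorem 1.1. Assume that $\pi_k(\mathcal N)=\{0\}$, and let $u\in W^{1,\mathbf p}(Q^m;\mathcal N)$. We verify the assumptions of Lemma 2.2.

*Step 1: A weight.* Choose $\beta>1$ such that $\beta\langle I\rangle<1$ whenever $|I|=k$. Set $a_i=\beta/p_i$ and $b=\min_ia_i$. The maximal operator $\mathcal M$ over open boxes is bounded on periodic $L^\beta$ functions [JMZ]. Following Rubio de Francia [RF], let
$$W=2\|\mathcal M\|\sum_{n\ge1}(2\|\mathcal M\|)^{-n}\mathcal M^n\bigl((1+e)^{1/\beta}\bigr).$$
This function is periodic, lower semicontinuous, at least $1$, and locally in $L^\beta$. With $A=2\|\mathcal M\|$, it satisfies
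$$|\partial_iu|\le W^{a_i}\ \text{ a.e.},\qquad\operatorname*{avg}_RW\le AW(x)\ \text{ for every open box $R$ and every }x\in R.\tag{5.1}$$

Let $E$ be a plane parallel to the axes, with direction set $I$ and $|I|\le k$, through a point $\xi$ with $W(\xi)<\infty$. For $x\in E$, we can lengthen the box $x+2R_T$ to a bounded size in the directions of $I$, so that it contains a periodic translate of $\xi$. Hence $\operatorname{avg}_{x+2R_T}W\le CT^{\langle I\rangle}W(\xi)$. By (2.1),
$$\sup_E\operatorname{dist}(u_T,\mathcal N)\le C\sum_i\bigl(T^{\beta\langle I\rangle-1}W(\xi)^\beta\bigr)^{1/p_i}\longrightarrow0\quad\text{as }T\to\infty.\tag{5.2}$$

Let $0<\varepsilon<1$ be a small constant, fixed in Step 5, and let $t$ be large. From now on, we use normalized coordinates of level $t$. Then (5.1) holds with $W$ replaced by $V=t^{-1/\beta}W$. The set $G=\{V\le\varepsilon\}$ is closed, periodic, and nonempty. In the original coordinates,
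$$t\,\bigl|[0,2]^m\setminus G\bigr|\to0\quad\text{as }t\to\infty.\tag{5.3}$$

*Step 2: A cover and its vertices.* We use the sup norm, and write $Q(y,r)$ for its open balls. Let $r(y)=1+\operatorname{dist}(y,G)/100$, which is a bounded function. Let $\Omega$ be the box that reads $[0,2H]^m$ in the original coordinates. We take the integer $H$ so large that all cubes $Q(y,4r(y))$ with $y\in\Omega$ lie in the concentric triple of $\Omega$.

Choose a maximal family $y_\alpha\in\Omega$ with $|y_\alpha-y_{\alpha'}|\ge\min\{r_\alpha,r_{\alpha'}\}$, where $r_\alpha=r(y_\alpha)$. It is finite, and we order it. The cubes $Q(y_\alpha,r_\alpha)$ cover $\Omega$. Two indices are *neighbors* if their cubes $Q(y_\alpha,4r_\alpha)$ meet. Neighbors have comparable radii, and each index has at most $C$ neighbors.

Choose successively $\hat r_\alpha\in[2r_\alpha,3r_\alpha]$ such that, for distinct neighbors, parallel faces of the cubes $Q_\alpha=Q(y_\alpha,\hat r_\alpha)$ lie in hyperplanes at distance at least $r_\alpha/C$. Let $\mathcal K$ be the nerve of the cover of $\Omega$ by the convex sets $Q_\alpha\cap\Omega$. It is contractible by the nerve theorem [Ha, Corollary 4G.3].

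Choose independent uniform points $\xi_\alpha\in Q(y_\alpha,r_\alpha)$. For vertices $\alpha_1,\dots,\alpha_m$ of a common simplex, not necessarily distinct, set
$$\xi(\alpha_1,\dots,\alpha_m)=(\xi_{\alpha_1,1},\dots,\xi_{\alpha_m,m}).$$
This point is uniform in a box with sides comparable to $r_{\alpha_1}$, and a fixed dilate of that box meets $G$. By (5.1), the expectation of $V$ at this point is at most $C\varepsilon$.

The Lovász local lemma [EL] states that finitely many events can be avoided simultaneously if each has probability at most $1/(4D)$ and is mutually independent of all but $D$ of the others. Here $D\le C$. By Markov's inequality, we can therefore fix the points so that
$$V(\xi(\alpha_1,\dots,\alpha_m))\le C\varepsilon\quad\text{for all such tuples.}\tag{5.4}$$

*Step 3: A Lipschitz map on the $k$-skeleton.* Let $\mathcal L$ be the complex whose cells are the products $c=\Delta_1\times\dots\times\Delta_m$ of faces of a common simplex of $\mathcal K$, with $\sum_i\dim\Delta_i\le k$. To such a cell we attach the plane
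$$E_c=\bigl\{y:y_i=\xi_{\alpha,i}\text{ whenever }\Delta_i=\{\alpha\}\bigr\}.$$
It has dimension at most $k$, and it contains the planes attached to the faces of $c$.

By (5.2) and (5.4), we can choose $T$ so large that $u_T$ is within $\varepsilon$ of $\mathcal N$ on all these planes. We also require that $|\varphi_t*u_T-u_t|\le\varepsilon$.

The function $w=\varphi_T*V$ is continuous, periodic, and positive. It satisfies (4.1), and so does its restriction to each plane $E_c$, by continuity. Moreover, $w\le CV$, and $|\partial_iu_T|\le w^{a_i}$ by Jensen's inequality. Let $X_c$ be the plane $E_c$ with the distance of Section 4. Then $u_T$ is $\sqrt k$-Lipschitz on $X_c$, and the inclusions between these spaces are $1$-Lipschitz.

Define $\gamma$ on the vertices of $\mathcal L$ by the points $\xi(\alpha_1,\dots,\alpha_m)$. By (5.4) and Lemma 4.4(1), the images of the endpoints of an edge $c$ are at distance at most $C\varepsilon^br_\alpha$ in $X_c$, where $\alpha$ is any index occurring in $c$. By Proposition 4.1, $\gamma$ extends skeleton by skeleton, so that $\gamma:c\to X_c$ is $C\varepsilon^br_\alpha$-Lipschitz on every cell.

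We map the $k$-skeleton $\mathcal K^k$ to $\mathcal L$ by an Alexander–Whitney diagonal $\Xi$. Given barycentric coordinates $z=(z_\alpha)$, divide $[0,1]$ into consecutive intervals $I_\alpha$ of lengths $z_\alpha$. Let the $i$-th component of $\Xi(z)$ have barycentric coordinates
$$m\,\bigl|I_\alpha\cap[\tfrac{i-1}m,\tfrac im]\bigr|.$$
There are at most $k$ interior division points, so $\Xi(z)\in\mathcal L$. The map
$$g=\Pi\circ u_T\circ\gamma\circ\Xi:\mathcal K^k\to\mathcal N$$
is $C\varepsilon^br_\alpha$-Lipschitz on every simplex that contains $\alpha$.

Since $\mathcal K$ is contractible, $\mathcal K^{k-1}$ contracts within $\mathcal K^k$. Thus $g$ is homotopic to a map that is constant on $\mathcal K^{k-1}$. As $\pi_k(\mathcal N)=\{0\}$, the map $g$ is null-homotopic. It therefore has a Lipschitz extension $\hat g:\mathcal K\to\mathcal N$. We need no estimate on $\hat g$.

*Step 4: Thickening and shrinking.* Define an anisotropic signed distance to $\partial Q_\alpha$ by
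$$\delta_\alpha(y)=\min_i\,\operatorname{sgn}(d_{\alpha,i})\,|d_{\alpha,i}|^{p_i},\qquad d_{\alpha,i}=\frac{\hat r_\alpha-|y_i-y_{\alpha,i}|}{r_\alpha}.$$
It is positive exactly on $Q_\alpha$. It is at least $1$ on $Q(y_\alpha,r_\alpha)$, and at most $-1$ outside $Q(y_\alpha,4r_\alpha)$. Almost everywhere, $|\partial_i\delta_\alpha|\le C|\delta_\alpha|^{1-1/p_i}/r_\alpha$.

Let $\rho(y)$ be the $(k+1)$-th smallest of the numbers $\min\{|\delta_\alpha(y)|,1\}$, with $\rho=1$ if there are at most $k$ indices. Then
$$|\partial_i\rho|\le C\rho^{1-1/p_i}/r.\tag{5.5}$$
If $\rho(y)\le\tau<1$, then for each of $k+1$ neighboring cubes there is a direction $i$ in which $y$ is within $C\tau^{1/p_i}r(y)$ of a face. When $\tau\le1/C$, these directions are distinct, by the choice of the radii $\hat r_\alpha$. Hence
$$\bigl|\{\rho\le\tau\}\cap Q(y_\alpha,r_\alpha)\bigr|\le Cr_\alpha^m\,\tau^{\vartheta},\qquad\vartheta=\min_{|J|=k+1}\langle J\rangle>1.\tag{5.6}$$

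Let $\rho_\tau=\max\{\rho,\tau\}$, and set
$$\chi_\alpha=\min\{1,(\delta_\alpha)_+/\rho_\tau\},\qquad\Psi_\alpha=\Bigl(\chi_\alpha-\max_{\alpha'<\alpha}\chi_{\alpha'}\Bigr)_+,$$
where an empty maximum is $0$. We have $\sum_\alpha\Psi_\alpha=\max_\alpha\chi_\alpha=1$ on $\Omega$. Thus $\Psi$ maps $\Omega$ to $\mathcal K$, and $|\partial_i\Psi|\le C\rho_\tau^{-1/p_i}/r$.

Where $\rho>\tau$, at most $k$ of the numbers $\chi_\alpha$ lie in $(0,1)$. Only the first index with $\chi_\alpha=1$ contributes to $\Psi$, so $\Psi\in\mathcal K^k$ there. We set $g_\tau=\hat g\circ\Psi$.

*Step 5: Conclusion.* Assumption (a) of Lemma 2.2 follows from (5.5) and (5.6). Assumption (c) follows from the bounds on $g$ and $\Psi$. Let $Z=\{\operatorname{dist}(\cdot,G)\ge1\}$.

To prove (d), let $y\notin Z$ satisfy $\rho(y)>\tau$. Then $r(y)\le2$. Hence $|g_\tau(y)-u_T(\xi)|\le C\varepsilon^b$ for a point $\xi$ as in (5.4), with $|\xi-y|\le C$. Join $\xi$ to $z\in Q(y,1)$ by changing one coordinate at a time, and average over $z$. Applying (4.1) on the coordinate planes through $\xi$, we obtain
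$$\operatorname*{avg}_{z\in Q(y,1)}|u_T(z)-u_T(\xi)|\le C\sum_iw(\xi)^{a_i}\le C\varepsilon^b.$$
By the choice of $T$, it follows that $|g_\tau(y)-u_t(y)|\le C\varepsilon^b$. We fix $\varepsilon<\iota$ so that this is at most $\iota$.

To prove (b), let $Z'=\Omega\cap\{\operatorname{dist}(\cdot,G)\ge\frac12\}$. If $Q(y_\alpha,r_\alpha)$ meets $Z'$, then $Q(y_\alpha,4r_\alpha)\setminus G$ contains a cube of size comparable to $r_\alpha$. By (5.6), the integral of $\rho^{-1}$ on $Q(y_\alpha,r_\alpha)$ is at most $Cr_\alpha^m$. Using bounded overlap and returning to the original coordinates, we get
$$\int_{Z'}\rho^{-1}\le CH^m\bigl|[0,2]^m\setminus G\bigr|.$$
Hence, on one of the $H^m$ periodic translates of $\overline Q{}^m$ in $\Omega$, the corresponding integral is at most $C|[0,2]^m\setminus G|$. We restrict $Z$, $\rho$, and $g_\tau$ to that translate and translate them back to $\overline Q{}^m$. Then (b) follows from (5.3), and Lemma 2.2 completes the proof. ∎

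## 6. Density for targets with finite homotopy groups

For Theorem 1.3, a uniform grid suffices. We need two topological lemmas. The first is a standard compactness argument in quantitative topology; compare [FW].

**Lemma 6.1.** *Assume that $\pi_1(\mathcal N),\dots,\pi_{k-1}(\mathcal N)$ are finite. Let $S_0\subset S$ be finite subcomplexes of the unit grid, with $\dim S\le k$. Let $f:S\to\mathcal N$ be continuous, and $L$-Lipschitz on each face of $S_0$. Then there is $g:S\to\mathcal N$ that equals $f$ on $S_0$ and is $C(L,k,\mathcal N)$-Lipschitz on each face.*

*Proof.* Let $h:[0,1]^j\to\mathcal N$ be continuous, and $L$-Lipschitz on the boundary. By the Arzelà–Ascoli theorem, its boundary values are $\iota$-close to one of finitely many Lipschitz maps, depending only on $j$, $L$, and $\mathcal N$. We interpolate between the two in a collar, using $\Pi$.

For each map in the finite list, fix a Lipschitz extension if there is one. If $\pi_j(\mathcal N)$ is finite, fix one in each of the finitely many relative homotopy classes. In this way, $h$ is replaced by a map with the same boundary values and a controlled Lipschitz constant. If $\pi_j(\mathcal N)$ is finite, the new map is homotopic to $h$ relative to the boundary.

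We apply this to the $j$-faces outside $S_0$, for $j=1,\dots,k$. For $j<k$, we extend the homotopy to $S$, relative to $S_0$, before the next step. For $j=k$, no homotopy is needed. ∎

The second lemma reflects the wedge decomposition of polyhedral products of shifted complexes [GT, IK]. We give a direct proof.

**Lemma 6.2.** *Assume* (T). *Let $\Omega=\prod_i[0,n_i]$, with integers $n_i\ge1$, and let $S$ be the union of the regular faces of the unit grid in $\Omega$. Then every continuous map $S\to\mathcal N$ extends to $\Omega$.*

*Proof.* We may assume that $p_1\le\dots\le p_m$. Let $\Omega_v=\prod_{i\le v}[0,n_i]$, with the remaining coordinates equal to $0$. We extend the map to $\Omega_{v-1}\times[0,n]$, by induction on $v$ and then on $n$. At each stage, we treat the prisms $c\times[n-1,n]$ by increasing dimension of the face $c$ of $\Omega_{v-1}$. The map is already defined on the bottom and on the lateral boundary of the prism. Let $I$ be the direction set of $c$.

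- If $I\cup\{v\}$ is regular, the prism lies in $S$.
- If $I$ is singular, the map is not yet defined inside the prism or inside its top face. We extend it by a retraction.
- Otherwise, $I$ is regular and $J=I\cup\{v\}$ is singular, and the map is defined on the whole boundary. For $i\in I$, we have $\langle J\setminus\{i\}\rangle\le\langle I\rangle\le1$, because $p_i\le p_v$. Thus $J$ is minimal singular, and (T) provides the extension. ∎

*Proof of Theorem 1.3.* Necessity follows from Theorem 1.1. Assume (T), and let $t\ge1$. By Lemma 2.1, we can choose a grid of level $t$ and some $T\ge t$ with the following properties. Let $\Omega$ be the smallest box of the grid that contains $\overline Q{}^m$, and let $S$ be the union of its regular faces. Then $S$ avoids $D_T$, and at most $Ct^{\Sigma-1}\omega(t)$ faces of $S$ meet $D_t$. We call these faces *bad*.

Let $S_0$ be the union of the faces of $S$ that are disjoint from all bad faces. Choose a continuous function $\kappa:S\to[t,T]$, equal to $t$ on $S_0$ and to $T$ on the bad faces. Then
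$$f(x)=\Pi\bigl(u_{\kappa(x)}(x)\bigr)$$
is a continuous map from $S$ to $\mathcal N$. In normalized coordinates, it is $C$-Lipschitz on the faces of $S_0$. Lemma 6.1 gives $g:S\to\mathcal N$, equal to $\Pi\circ u_t$ on $S_0$ and $C$-Lipschitz on each face. Lemma 6.2 gives a Lipschitz extension $\hat g:\Omega\to\mathcal N$.

On each cell, we use affine coordinates $\eta\in[-1,1]^m$ and define
$$\rho=\min_{J\text{ singular}}\ \max_{j\in J}|\eta_j|^{p_j},\qquad\rho_\tau=\max\{\rho,\tau\}.$$
Let $\Phi_\tau$ replace each $\eta_i$ by $\eta_i\rho_\tau^{-1/p_i}$, truncated to $[-1,1]$. These definitions agree on common faces, and
$$|\partial_i\rho|\le Ct^{1/p_i}\rho^{1-1/p_i}.$$
In normalized coordinates, $|\partial_i\Phi_\tau|\le C\rho_\tau^{-1/p_i}$. The set $\{i:|\eta_i|^{p_i}<\rho\}$ is regular by the definition of $\rho$. Therefore $\Phi_\tau$ maps $\{\rho>\tau\}$ into $S$. In each cell, the relative measure of $\{\rho\le\tau\}$ is at most $\sum_{J\text{ singular}}\tau^{\langle J\rangle}$.

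Let $g_\tau=\hat g\circ\Phi_\tau$, and let $Z$ be the part of $\overline Q{}^m$ covered by the cells that meet a bad face. Assumptions (a) and (c) of Lemma 2.2 follow from the estimates above.

If $x\notin Z$ and $\rho(x)>\tau$, then $\Phi_\tau(x)$ is a point of $S_0$ in the same cell as $x$. It lies outside $D_t$, so (2.1) gives (d). Finally, $Z^+$ is covered by at most $Ct^{\Sigma-1}\omega(t)$ cells, and the integral of $\rho^{-1}$ on each is at most $Ct^{-\Sigma}$. Hence $t\int_{Z^+}\rho^{-1}\le C\omega(t)$, which proves (b). ∎

## 7. Higher order spaces

*Proof of Theorem 1.5.* We apply the Gagliardo–Nirenberg inequality [Ni] on lines. For bounded maps, it shows that $u\in W^{\mathbf s,\mathbf q}$ implies $\partial_i^lu\in L^{p_i/l}$ for $1\le l\le s_i$. It also shows that convergence in $W^{\mathbf s,\mathbf q}$ of uniformly bounded maps implies convergence in $W^{1,\mathbf p}$. By (3.1), the map of Section 3 belongs to $W^{\mathbf s,\mathbf q}$. This proves the necessity of (T).

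For sufficiency, a dilation reduces the problem to approximating $u$ on a smaller concentric cube $Q'$. On $Q'$, we have $\partial_i^lu_t\to\partial_i^lu$ in $L^{p_i/l}$. By the Faà di Bruno formula and Hölder's inequality, $\Pi\circ u_t\to u$ in $W^{\mathbf s,\mathbf q}(Q')$. This settles the case $\Sigma\le1$. Otherwise, Sections 5 and 6 provide the data of Lemma 2.2, and we smooth the map $v$ from its proof at a variable scale.

Let $\rho_\tau=\max\{\rho,\tau\}$. By (a), for a small constant $\kappa$, the function $\rho_\tau$ varies by a factor at most $2$ on each box $x+\kappa R_{t/\rho_\tau(x)}$. For large $t$, we cover $\overline{Q'}$ by such boxes $B_j\subset Q^m$, with bounded overlap. We take a subordinate partition of unity with $|\partial_i^l\psi_j|\le C(t/\rho_\tau)^{l/p_i}$ for $l\le s_i$, and define $v_j$ as follows.

- If $B_j$ meets $\{\rho\le2\tau\}$, let $v_j=\varphi_{Mt/\tau}*v$.
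- Otherwise, if $B_j$ meets $Z+\frac14R_t$, let $v_j$ be the value of $v$ at the center of $B_j$.
- In the remaining case, let $v_j=v=\Pi\circ u_t$.

By (2.2), we have $|v_j-v|\le\iota$ on $B_j$, provided that $\kappa$ is small and $M$ is large in terms of $t$. Hence $\tilde v=\Pi(\sum_j\psi_jv_j)$ is smooth and takes its values in $\mathcal N$. It equals $\Pi\circ u_t$ outside $Z^+\cup\{\rho\le4\tau\}$. For $l\le s_i$,
$$|\partial_i^l\tilde v|\le C(t/\rho)^{l/p_i}\ \text{ on }\{\rho>4\tau\},\qquad|\partial_i^l\tilde v|\le C_t\tau^{-l/p_i}\ \text{ on }\{\rho\le4\tau\}.$$
Since $lq_i\le p_i$, we obtain
$$\int_{Q'\cap(Z^+\cup\{\rho\le4\tau\})}|\partial_i^l\tilde v|^{q_i}\le Ct\int_{Z^+}\rho^{-1}+C_t\tau^{-1}|\{\rho\le4\tau\}|.$$
We conclude as in Lemma 2.2 that $\tilde v\to u$ in $W^{\mathbf s,\mathbf q}(Q')$. ∎

## References

[ACP] G. Alberti, M. Csörnyei, D. Preiss, *Structure of null sets in the plane and applications*, European Congress of Mathematics, EMS, 2005.

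[ADP] C. A. Antonini, F. De Filippis, C. Pacchiano Camacho, *On the Lavrentiev gap for manifold-valued maps*, arXiv:2512.18447.

[AF] E. Acerbi, N. Fusco, *An approximation lemma for $W^{1,p}$ functions*, in Material Instabilities in Continuum Mechanics, Oxford, 1988.

[Be] F. Bethuel, *The approximation problem for Sobolev maps between two manifolds*, Acta Math. 167 (1991).

[BIN] O. V. Besov, V. P. Il'in, S. M. Nikol'skii, *Integral Representations of Functions and Imbedding Theorems*, Winston, 1978–1979.

[BPVS] P. Bousquet, A. C. Ponce, J. Van Schaftingen, *Strong density for higher order Sobolev spaces into compact manifolds*, J. Eur. Math. Soc. 17 (2015).

[Br] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991).

[BZ] F. Bethuel, X. Zheng, *Density of smooth functions between two manifolds in Sobolev spaces*, J. Funct. Anal. 80 (1988).

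[CC] M. Carozza, A. Cianchi, *Smooth approximation of Orlicz–Sobolev maps between manifolds*, Potential Anal. 45 (2016).

[DS] G. David, S. Semmes, *Strong $A_\infty$ weights, Sobolev inequalities and quasiconformal mappings*, in Analysis and Partial Differential Equations, Dekker, 1990.

[EL] P. Erdős, L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975.

[FW] S. Ferry, S. Weinberger, *Quantitative algebraic topology and Lipschitz homotopy*, Proc. Natl. Acad. Sci. USA 110 (2013).

[Ga] A. Gáspár, *Solution of Laczkovich's Lipschitz mapping problem*, arXiv:2610.38834.

[Gi] M. Giaquinta, *Growth conditions and regularity, a counterexample*, Manuscripta Math. 59 (1987).

[GT] J. Grbić, S. Theriault, *The homotopy type of the polyhedral product for shifted complexes*, Adv. Math. 245 (2013).

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

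[HIMO] P. Hajłasz, T. Iwaniec, J. Malý, J. Onninen, *Weakly differentiable mappings between manifolds*, Mem. Amer. Math. Soc. 192 (2008).

[HL] F. Hang, F. Lin, *Topology of Sobolev mappings II*, Acta Math. 191 (2003).

[IK] K. Iriye, D. Kishimoto, *Decompositions of polyhedral products for shifted complexes*, Adv. Math. 245 (2013).

[JMZ] B. Jessen, J. Marcinkiewicz, A. Zygmund, *Note on the differentiability of multiple integrals*, Fund. Math. 25 (1935).

[LN] J. R. Lee, A. Naor, *Extending Lipschitz functions via random metric partitions*, Invent. Math. 160 (2005).

[LWY] A. Lytchak, S. Wenger, R. Young, *Dehn functions and Hölder extensions in asymptotic cones*, J. Reine Angew. Math. 763 (2020).

[Ma] P. Marcellini, *Regularity of minimizers of integrals of the calculus of variations with non standard growth conditions*, Arch. Rational Mech. Anal. 105 (1989).

[Mi] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962).

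[Ni] L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa 13 (1959).

[RF] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984).

[SU] R. Schoen, K. Uhlenbeck, *Boundary regularity and the Dirichlet problem for harmonic maps*, J. Differential Geom. 18 (1983).
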